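# The exact ordinal width of multiset orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vialard showed that the Dershowitz–Manna multiset ordering over a well partial order $X$ has width $\omega^{o_\perp(X)}$, where $o_\perp$ is a new ordinal invariant for which she gave upper and lower bounds. We determine this width for every $X$, by a formula involving only maximal order types of explicit subsets of $X$. This answers her questions on characterising $o_\perp$, computing it compositionally, and deciding when it equals the maximal order type. More generally, we determine the width, height and maximal order type of the generalized multiset ordering induced by a compatible pair of orders. The multiset ordering and the multiset embedding are the two extreme cases.

## 1. Introduction

The maximal order type, width and height of a well partial order (wpo) $P$ are the ranks of its trees of bad sequences, antichains and decreasing sequences. Equivalently,
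$$o(P)=\sup_{p}\,(o(P_{\not\ge p})+1),\qquad w(P)=\sup_p\,(w(P_{\perp p})+1),\qquad h(P)=\sup_p\,(h(P_{<p})+1),$$
where $P_{*p}=\{q\in P:q*p\}$ is a *residual* and $\perp$ denotes incomparability. We write $\oplus,\otimes$ for the natural sum and product of ordinals, and $\alpha^-$ for the predecessor of a successor ordinal $\alpha$.

Finite multisets over a wpo $X$ are written additively. They carry two classical orders.

- In the *multiset embedding* $M^\diamond(X)$, $m\le m'$ if some injection $\varphi$ from the occurrences in $m$ to those in $m'$ satisfies $x\le\varphi(x)$.
- In the *multiset ordering* $M^r(X)$ of [4], $m\le m'$ if, after their common part is cancelled, each element of $m$ is strictly below some element of $m'$.

### Previous results

By work of Weiermann [10] and of Van der Meeren, Rathjen and Weiermann [7],
$$o(M^r(X))=\omega^{o(X)},\qquad o(M^\diamond(X))=\omega^{\widehat{o(X)}}.\tag{1}$$
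Here $\widehat\alpha$ is obtained from the Cantor normal form of $\alpha$ by adding $1$ to each exponent that is an $\varepsilon$-number plus a finite ordinal. Džamonja, Schmitz and Schnoebelen [5] computed $h(M^\diamond(X))$ and proved that
$$w(M^\diamond(X))=o(M^\diamond(X))\quad\text{if $o(X)$ is an infinite power of }\omega.\tag{2}$$

The best results I know of are those of Vialard [8]: for nonempty $X$,
$$w(M^\diamond(X))=\omega^{-1+\widehat{o(X)}},\qquad h(M^r(X))=\omega^{h(X)},\qquad w(M^r(X))=\omega^{o_\perp(X)}.$$
The invariant $o_\perp$ is her *friendly order type*; see also [2]. In the first arXiv version the exponent is called the *maximal safe order type*. The last identity is the only property of $o_\perp$ that we use.

Let $\operatorname{str}(X)$ be the set of elements that are incomparable with some element of $X$. If $o(\operatorname{str}X)=\lambda+n$, with $\lambda$ zero or a limit and $n$ finite, her general estimate is
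$$\lambda+\lfloor n/2\rfloor\le o_\perp(X)\le\lambda+n.$$
She also gave rules for binary sums (see Section 8). She asked for equivalent characterisations of the invariant, for a compositional computation, and for classes of wpos on which it equals $o$.

### New results

The *core* of a wpo $Y$ is
$$Y^\circ=\{y\in Y: Y_{\ge y}\text{ is infinite}\}.$$
Its complement is an up-set with finitely many minimal elements, and is therefore finite. So $Y^\circ$ is a down-set with no maximal element, and $Y=Y^\circ$ if and only if $Y$ has no maximal element.

Every wpo is the ordered sum $\sum_{i<\theta}C_i$ of the connected components of its incomparability graph, for some ordinal $\theta$.

**Theorem A.** *Call a component $C$ deficient if either*

- *$C$ is finite, or*
- *$C$ has a maximal element and $o(\operatorname{str}(C^\circ))<o(C^\circ)$.*

*Every deficient component has successor maximal order type. For every wpo $X$ with components $(C_i)_{i<\theta}$,*
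$$w(M^r(X))=\omega^{\sum_{i<\theta}\nu_i},\qquad \nu_i=\begin{cases}o(C_i)^-&\text{if $C_i$ is deficient,}\\ o(C_i)&\text{otherwise.}\end{cases}$$
*Thus $o_\perp(X)=\sum_i\nu_i$. In particular, if $X$ is finite with $c$ components, then $w(M^r(X))=\omega^{|X|-c}$.*

Section 8 deduces the answers to Vialard's other two questions, including an exact formula for Cartesian products.

We prove Theorem A in a more general setting. Let $(X,\le)$ be a wpo, and let ${\ll}\subseteq{<}$ be *compatible* with it:
$$x'\le x\ll y\le y'\ \Longrightarrow\ x'\ll y'.$$
Put $m\preceq m'$ if there is a map $\varphi$ from the occurrences in $m$ to the occurrences in $m'$ such that

- $x\le\varphi(x)$ for every $x$, and
- $x\ll\varphi(x)$ unless $x$ is alone in its fibre.

We call $\varphi$ a *witness*. The relation $\preceq$ is the non-strict *generalized multiset ordering* used in termination analysis [6]. For ${\ll}=\emptyset$ it is $M^\diamond(X)$, and for ${\ll}={<}$ it is $M^r(X)$.

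For $Y\subseteq X$, let $M(Y)$ be the set of finite multisets over $Y$, ordered by $\preceq$. We will see that $o(M(Y))$ is a power of $\omega$. Write
$$o(M(Y))=\omega^{\mu(Y)},\qquad W(Y)=w(M(Y)).$$
The terms down-set, up-set, maximal and core, and the invariant $o(Y)$, refer to $\le$.

Call a set *free* if no two of its elements are related by $\ll$. Define
$$K(Y)=\{y\in Y:Y_{\ge y}\text{ contains an infinite free set}\},$$
$$x\lhd_Y y\iff x\ll y\text{ and }y\notin K(Y).$$
Since $K(Y)$ is a down-set, $\lhd_Y$ is a compatible strict order. Let $G(Y)$ be its incomparability graph. From now on, *connected* and *component* refer to $G(Y)$, and $\operatorname{str}(Y)$ is its set of non-isolated vertices. Connected sets are nonempty by convention. If ${\ll}={<}$, then $K(Y)=\emptyset$, and these notions have their earlier meaning.

**Theorem B (width).** *The components of $Y$ form a sequence $(C_i)_{i<\theta}$ that increases for $\ll$. Call a connected set $C$ deficient if it is finite, or if it has a maximal element and $\mu(\operatorname{str}(C^\circ))<\mu(C^\circ)$. Put $\nu(C)=\mu(C)^-$ if $C$ is deficient, and $\nu(C)=\mu(C)$ otherwise. Then*
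$$W(Y)=\omega^{\nu(Y)},\qquad\text{where }\ \nu(Y)=\sum_{i<\theta}\nu(C_i).$$

**Theorem C (maximal order type and height).**

1. *We have $o(Y)\le\mu(Y)\le\widehat{o(Y)}$. In particular, $\mu(Y)=o(Y)$ if $o(Y)<\varepsilon_0$. In general, call $B$ a block of $Y$ if $B$ is a free up-set of $Y$ and $o(B)$ is an infinite power of $\omega$. Then $\mu$ is determined by the well-founded recursion*
$$\mu(Y)=\sup\Big(\{\mu(Y_{\not\ge y})+1:y\in Y\}\cup\{\mu(Y\setminus B)+\widehat{o(B)}:B\text{ a block of }Y\}\Big).\tag{3}$$
2. *If $X\neq\emptyset$, then $h(M(X))=\sup_{y\in X}\rho(y)\cdot\omega$, where*
$$\rho(y)=\max\Big(1,\ \sup_{x<y}(\rho(x)+1),\ \sup_{x\ll y}\rho(x)\cdot\omega\Big).$$

For ${\ll}={<}$ we have $\mu=o$ by (1), so Theorem B gives Theorem A. In this case $\rho(y)=\omega^{h(X_{<y})}$, which gives Vialard's height formula. For ${\ll}=\emptyset$ all the graphs are complete, and Theorem B gives her formula for $w(M^\diamond(X))$. Our proofs use (1) and (2), but not these two formulas.

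The set $K(Y)$ cannot be omitted from the definition of the graph. Take the chain $X=\omega^2+\omega$, with $x\ll y$ if and only if $x<y$ and $x<\omega^2$. Then $K(X)=X$ and $W(X)=\omega^{\omega^2+\omega}$. The incomparability graph of $\ll$ itself would predict $\omega^\omega$.

## 2. Tools

A *reflection* is a map $g:P\to Q$ such that $g(p)\le g(p')$ implies $p\le p'$. Let $\iota$ stand for either $o$ or $w$. We use the following standard facts [1, 3, 5].

- **(F1)** $w(P)\le o(P)$. A reflection $P\to Q$ gives $\iota(P)\le\iota(Q)$.
- **(F2)** If $P=P_1\cup P_2$, then $\iota(P)\le\iota(P_1)\oplus\iota(P_2)$. Equality holds for the disjoint sum $P_1\sqcup P_2$.
- **(F3)** If $D$ is a down-set of $P$, then $o(P)\ge o(D)+o(P\setminus D)$. In particular, proper down-sets have smaller $o$.
- **(F4)** $o(P\times Q)=o(P)\otimes o(Q)$ and $o(P+Q)=o(P)+o(Q)$.

The ordinals below a power of $\omega$ are closed under $\oplus$. Every infinite subset of a wpo contains a strictly increasing infinite sequence.

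**Lemma 1.** *If $P\ne\emptyset$ and $o(P_{\ge p})=o(P)$ for all $p$, then $o(P)$ is a power of $\omega$ and $P$ is directed.*

*Proof.* Each $\beta<o(P)$ is at most some $o(P_{\not\ge p})$, so $\beta+o(P)\le o(P)$ by (F3). Hence $o(P)$ is a power of $\omega$. By (F2), $P$ cannot equal $P_{\not\ge p}\cup P_{\not\ge q}$, so any $p,q$ have a common upper bound. ∎

In the lexicographic product $P\cdot Q$, we have $(p,q)\le(p',q')$ if $q<q'$, or if $q=q'$ and $p\le p'$. For width, the next lemma is contained in a theorem of Abraham and Bonnet [1].

**Lemma 2.** *We have $\iota(P\cdot Q)\ge\iota(P)\cdot\iota(Q)$. If $\iota(P)\le\omega^\alpha$, then $\iota(P\cdot Q)\le\omega^\alpha\cdot\iota(Q)$.*

*Proof.* Assume both factors are nonempty, and induct on $\iota(Q)$. Write $P_p,Q_q$ for the residuals appropriate to $\iota$. The residual of $P\cdot Q$ at $(p,q)$ is
$$R=(P\cdot Q_q)\cup(P_p\times\{q\}).$$
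For $o$, the first part is a down-set of $R$. For $w$, the two parts are mutually incomparable. In either case $\iota(R)\ge\iota(P)\cdot\iota(Q_q)+\iota(P_p)$. Adding $1$ and taking suprema over $p$ and then $q$ gives the lower bound. For the upper bound,
$$\iota(R)\le(\omega^\alpha\cdot\iota(Q_q))\oplus\iota(P_p)<\omega^\alpha\cdot(\iota(Q_q)+1)\le\omega^\alpha\cdot\iota(Q).\qquad∎$$

**Lemma 3.** *Let $o(P)=\omega^\lambda$. Suppose that $\lambda=0$, or that $\lambda$ is a limit and $w(P)<\omega^\lambda$. Then $w(P\times\mathbb N^n)\le\omega^{\lambda+(n-1)}$ for all $n\ge1$.*

*Proof.* The case $\lambda=0$, $n=1$ is clear. In all other cases,
$$w(P\times\mathbb N^{n-1})<\omega^{\lambda+(n-1)},$$
by hypothesis if $n=1$ and by induction if $n>1$.

The elements incomparable with $(p,k_1,\dots,k_n)$ are covered by $P_{\not\ge p}\times\mathbb N^n$ together with $k_1+\dots+k_n$ copies of $P\times\mathbb N^{n-1}$. The first set is empty if $\lambda=0$. If $\lambda$ is a limit, it has maximal order type below $\omega^\lambda$ by (F4). By (F1) and (F2), each residual has width below $\omega^{\lambda+(n-1)}$. ∎

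## 3. The generalized ordering

**Lemma 4.** *The relation $\preceq$ is a wpo that contains the multiset embedding and is contained in the multiset ordering. Moreover, $m\preceq m'$ if and only if $m+c\preceq m'+c$.*

*Proof.* Embeddings are witnesses. Witnesses can be added and, by compatibility, composed.

For cancellation it suffices to treat a single element $z$. Let $\varphi$ witness $m+z\preceq m'+z$, and let $z_1,z_2$ be the displayed occurrences on the left and right. If $\varphi(z_1)=z_2$, then $z_1$ is alone in its fibre, since $z\not\ll z$, and we delete both.

Otherwise let $y=\varphi(z_1)$. Redirect the fibre of $z_2$ to $y$, and delete $z_1,z_2$. If $z\ll y$, then every element of the new fibre of $y$ is $\ll y$. If $z\not\ll y$, then the new fibre of $y$ is exactly the old fibre of $z_2$, and $z\le y$. In both cases we obtain a witness for $m\preceq m'$.

After the common part is cancelled, any witness satisfies $x<\varphi(x)$. So $\preceq$ is contained in the multiset ordering, and hence is antisymmetric. It is a wpo because it contains the multiset embedding. ∎

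Write $m|_U$ for the restriction of $m$ to $U$.

**Lemma 5.** *Let $Y\subseteq X$.*

1. *$o(M(Y))$ is a power of $\omega$, and $o(Y)\le\mu(Y)\le\widehat{o(Y)}$. If $Y$ is free, then $M(Y)=M^\diamond(Y)$.*
2. *Let $D$ be a down-set of $Y$ and $U=Y\setminus D$. The natural bijections*
$$M(D)\cdot M(U)\to M(Y)\to M(D)\times M(U)$$
*are reflections. Hence $\mu(Y)\ge\mu(D)+\mu(U)$ and $W(Y)\ge W(D)\cdot W(U)$.*
3. *If $t$ is maximal in $Y$, then $\mu(Y)=\mu(Y\setminus\{t\})+1$.*

*Proof.* For part 1, the set $m+M(Y)$ is a copy of $M(Y)$ above $m$, so Lemma 1 applies. The bounds follow from (1) and Lemma 4. Over a free set, all witnesses are injective.

For part 2, a witness sends occurrences in $U$ to occurrences in $U$. So $m\preceq m'$ implies $m|_U\preceq m'|_U$. If these restrictions are equal, cancellation gives $m|_D\preceq m'|_D$. Thus the first map is a reflection. The second is a reflection because witnesses can be added. The inequalities follow from Lemma 2.

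Part 3 follows from part 2 with $U=\{t\}$, using (F4) for the upper bound. ∎

## 4. Proof of Theorem C

**Maximal order type.** It remains to prove (3). Let $\sigma$ be its right side. Lemma 5 gives $\mu(Y)\ge\sigma$, with equality if $Y$ is empty or has a maximal element. So assume that $Y$ is nonempty and has no maximal element.

Call a nonempty directed up-set $U$ of $Y$ *good* if either

- (i) each element of $U$ is $\ll$ some element of $U$, or
- (ii) $U$ is a block.

We first show that every $y\in Y$ lies below an element of a good set. If some $y'\ge y$ is not $\ll$ any element of $Y$, replace $y$ by $y'$; then $Y_{\ge y}$ is free by compatibility. If there is no such $y'$, every up-set contained in $Y_{\ge y}$ satisfies (i). In either case choose $u\ge y$ minimising $o(Y_{\ge u})$, and put $U=Y_{\ge u}$. By Lemma 1, $U$ is directed and $o(U)$ is a power of $\omega$. Since $U$ is infinite, it is good.

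Fix $m\in M(Y)$. Choose good sets $U_1,\dots,U_k$, with $k$ least, such that each element of $m$ lies below an element of their union. They are pairwise disjoint: if $U_i$ met $U_j$, directedness would put each element of $U_j$ below an element of $U_i$, making $U_j$ redundant.

Choose $m_i\in M(U_i)$ with $m\preceq m_1+\dots+m_k$. By disjointness, the residual $M(Y)_{\not\succeq m}$ is covered by the sets
$$R_i=\{m'\in M(Y):m'|_{U_i}\not\succeq m_i\}.$$
We show that $o(R_i)<\omega^\sigma$ for each $i$.

In case (i), directedness gives $z\in U_i$ with $x\ll z$ for all $x\in m_i$. Thus $m_i\preceq z$, so $R_i\subseteq M(Y_{\not\ge z})$. The claim follows since $\mu(Y_{\not\ge z})<\sigma$.

In case (ii), $R_i$ reflects into $M(Y\setminus U_i)\times M(U_i)_{\not\succeq m_i}$. The second factor has maximal order type at most $\omega^\delta\cdot n$, for some $\delta<\widehat{o(U_i)}$ and some finite $n$. As $\widehat{o(U_i)}$ is a power of $\omega$,
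$$\mu(Y\setminus U_i)\oplus\delta<\mu(Y\setminus U_i)+\widehat{o(U_i)}\le\sigma.$$
The claim follows from (F4).

By (F2), every residual of $M(Y)$ has maximal order type below $\omega^\sigma$. Hence $\mu(Y)\le\sigma$.

**Height.** Let $r(m)$ be the rank of $m$ in $M(X)$. Extend $\rho$ to multisets by natural sums. We show that $r=\rho$.

If $b$ is the fibre of $y$ under a witness, the definition of $\rho$ gives $\rho(b)<\rho(y)$ unless $b=y$. Here we use that a finite natural sum of ordinals at most $\alpha$ is less than $\alpha\cdot\omega$ when $\alpha\geq1$. So $\rho$ is strictly increasing on $M(X)$, and $r\le\rho$.

Conversely, addition of multisets is strictly increasing in each argument. The recursive definition of $\oplus$ therefore gives $r(m+m')\ge r(m)\oplus r(m')$. We have $0\prec y$; we have $x\prec y$ when $x<y$; and we have $nx\prec y$ for all $n$ when $x\ll y$. Induction on $y$ gives $r(y)\ge\rho(y)$, and then $r\ge\rho$ on all multisets.

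Finally, $h(M(X))=\sup_m(\rho(m)+1)=\sup_y\rho(y)\cdot\omega$. ∎

## 5. Components

**Lemma 6.** *The components of $Y$ form a sequence $(C_i)_{i<\theta}$ with $C_i\ll C_j$ for $i<j$. Each $C_i$ is connected in its own graph $G(C_i)$. For $i\geq1$, $C_i$ has no infinite free subset. Moreover, if $K(Y)\subseteq Z\subseteq Y$, then $G(Z)$ is an induced subgraph of $G(Y)$.*

*Proof.* Each element of $K(Y)$ lies below a strictly increasing infinite free sequence, and all terms of that sequence belong to $K(Y)$. So $K(Y)\subseteq Z\subseteq Y$ implies $K(Z)=K(Y)$. This proves the last statement.

An element outside a component is $\lhd_Y$-comparable with all its vertices, and cannot lie between two adjacent ones. It therefore lies above the whole component or below it. Hence $\lhd_Y$ orders the components linearly, and this order is well-founded.

Elements of $K(Y)$ have no $\lhd_Y$-predecessor, so $K(Y)\subseteq C_0$. For $i\ge1$, it follows that $K(C_i)=\emptyset$ and that $C_i$ has no infinite free subset. In all cases $G(C_i)$ is an induced subgraph of $G(Y)$, and so is connected. ∎

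If $Z$ has no infinite free subset, let $Z'$ denote $Z$ with strict order $\ll$. This is a wpo.

**Lemma 7.** *If $Z$ has no infinite free subset, then $Z$ and $Z'$ have the same core, and $o(Z)=\mu(Z)=o(Z')$.*

*Proof.* The set $N(x)=\{y\in Z:x\le y,\ x\not\ll y\}$ is free by compatibility, and hence finite. So the cores agree.

The order of $M(Z)$ lies between those of $M^r(Z')$ and $M^r(Z)$. By (1), $o(Z)\le\mu(Z)\le o(Z')$. We prove $o(Z')\le o(Z)$ by induction on $o(Z)$.

If $t$ is maximal in $Z$, then (F2), the induction hypothesis and (F3) give $o(Z')\le o(Z\setminus\{t\})+1\le o(Z)$.

Suppose $Z$ has no maximal element. The residual of $Z'$ at $x$ is covered by $(Z_{\not\ge x})'$ and $N(x)$. Its maximal order type is therefore at most
$$o(Z_{\not\ge x})+|N(x)|<o(Z_{\not\ge x})+\omega\le o(Z).\qquad∎$$

**Lemma 8.** *Let $Y=\bigcup_{i<\theta}Y_i$, where $Y_i\ll Y_j$ for $i<j$.*

1. *If $\iota(M(Y_i))\ge\omega^{\alpha_i}$ for all $i$, then $\iota(M(Y))\ge\omega^{\sum\alpha_i}$.*
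2. *Suppose no $Y_i$ with $i\ge1$ has an infinite free subset. If $\iota(M(Y_0))\le\omega^{\alpha_0}$ and $\iota(M^r(Y_i'))\le\omega^{\alpha_i}$ for all $i\ge1$, then $\iota(M(Y))\le\omega^{\sum\alpha_i}$.*

*Proof.* Put $D_\xi=\bigcup_{i<\xi}Y_i$. We prove both bounds for $M(D_\xi)$ by induction on $\xi$. Part 1 follows from Lemma 5(2) at successors and from monotonicity at limits.

For part 2, first replace each $Y_i$ with $i\ge1$ by $Y_i'$. The resulting ordered sum is a wpo, and $\ll$ is still compatible with it. The change only removes comparabilities from $M(Y)$, so it cannot decrease $\iota(M(Y))$. After the change,
$$M(D_{i+1})\cong M(D_i)\cdot M^r(Y_i')\qquad(i\ge1).$$
By Lemma 5(2), we need only check that $u\prec v$ in $M(Y_i)$ implies $d+u\preceq v$ for all $d\in M(D_i)$. Cancel the common part of $u$ and $v$. Then $v$ is nonempty and each element of $d+u$ is $\ll$ an element of $v$, as required. Lemma 2 now handles successor stages.

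Let $\xi$ be a limit. Each $m\in M(D_\xi)$ belongs to some $M(D_i)$ with $i<\xi$, and lies below every multiset outside $M(D_i)$. So its residuals in $M(D_\xi)$ and in $M(D_i)$ coincide. Hence $\iota(M(D_\xi))=\sup_{i<\xi}\iota(M(D_i))$. ∎

By (1) and Lemmas 6–8, the components $C_i$ of any $Y$ satisfy
$$\mu(Y)=\sum_i\mu(C_i),\qquad \mu(\operatorname{str}Y)=\sum_{|C_i|>1}\mu(C_i).$$
A deficient component has a maximal element, so $\nu$ is well defined by Lemma 5(3). Singletons have $\nu=0$. Therefore
$$\nu(Y)\le\mu(\operatorname{str}Y)\le\mu(Y).\tag{4}$$

**Lemma 9.** *Let $L$ be nonempty with no maximal element. Then $\mu(L)$ is a limit, and*
$$\nu(L)=\mu(L)\iff\mu(\operatorname{str}L)=\mu(L).$$

*Proof.* The block terms in (3) are limits. Each other term equals $\mu(L_{\not\ge y}\cup\{y\})$. This is less than $\mu(L)$ by Lemma 5(2), because $L_{\not\ge y}\cup\{y\}$ is a proper down-set. So the supremum is not a successor.

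The forward implication follows from (4). For the converse, list the values of $\nu$ on the non-singleton components as $(a_j)$. Each $a_j$ is at least $1$, and the corresponding value of $\mu$ is at most $a_j+1$. Since $1+a_j\le2\cdot a_j$, transfinite induction gives
$$\sum_{j<\xi}(a_j+1)\le2\cdot\Big(\sum_{j<\xi}a_j\Big)+1.$$
Recall that $2\cdot(\lambda+n)=\lambda+2n$ when $\lambda$ is zero or a limit and $n$ is finite. Thus $\mu(\operatorname{str}L)<\nu(L)+\omega$. If $\mu(\operatorname{str}L)$ equals the limit ordinal $\mu(L)$, this forces $\nu(L)\ge\mu(L)$. ∎

## 6. Lower bounds for connected sets

The first lemma adapts Vialard's method of quasi-incomparable families [8, 9].

**Lemma 10.** *Let $t\notin D$ be maximal in $D\cup\{t\}$, and suppose $a\not\ll t$ for some $a\in D$. Then $W(D\cup\{t\})\ge W(D)\cdot\omega$.*

*Proof.* Put $\alpha=W(D)$ and $S_k=kt+M(D)$. For finite $F\subseteq\bigcup_{k\ge j}S_k$, let $R(j,F)$ be the set of elements of $\bigcup_{k<j}S_k$ incomparable with every element of $F$. It suffices to prove $w(R(j,F))\ge\alpha\cdot j$ for all $j$ and $F$. We induct on $j$, the case $j=0$ being trivial.

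Let $F\subseteq\bigcup_{k>j}S_k$ be finite. Choose $n$ larger than every multiplicity of $t$ in a member of $F$, and put
$$Z=jt+na+\sum_{m\in F}m|_D+M(D).$$
This is a copy of $M(D)$ inside $S_j$.

Let $z\in Z$ and $m=kt+d\in F$, with $d\in M(D)$. Since $k>j$ and $t$ is maximal, $m\not\preceq z$. If $z\preceq m$, then $na+d\preceq kt+d$, so $na\preceq kt$. As $n>k$, this forces $a\ll t$, a contradiction. Thus $Z\subseteq R:=R(j+1,F)$.

For every finite antichain $A\subseteq Z$ we have
$$w(R_{\perp A})\ge\alpha\cdot j+w(Z_{\perp A}),$$
by induction on $w(Z_{\perp A})$. If $Z_{\perp A}$ is empty, this holds because $R(j,F\cup A)\subseteq R_{\perp A}$. Otherwise it follows from the residual equation, by extending $A$ with each element of $Z_{\perp A}$. Taking $A=\emptyset$ gives $w(R)\ge\alpha\cdot(j+1)$. ∎

**Lemma 11.** *If $E$ is a down-set of $Y$ and $Y\setminus E$ contains an infinite free set, then $W(Y)\ge\omega^{\mu(E)}$.*

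*Proof.* Choose a free sequence $b_0<b_1<\cdots$ in $Y\setminus E$. For $e,e'\in M(E)$, a witness for $e+b_i\preceq e'+b_j$ must send $b_i$, and nothing else, to $b_j$. Hence $i\le j$ and $e\preceq e'$. It follows that
$$(e_0,\dots,e_k)\mapsto(e_0+b_0,\dots,e_k+b_k)$$
embeds the tree of bad sequences of $M(E)$ in the tree of antichains of $M(Y)$. ∎

When Lemma 11 does not apply, one extra point suffices to reconnect a down-set, however many components it has. This is why a connected set loses at most $1$ in the exponent.

**Lemma 12.** *Let $E$ be a proper down-set of a connected set $C$, and suppose $C\setminus E$ has no infinite free subset. Then there is a minimal element $t$ of $C\setminus E$ such that $E\cup\{t\}$ is connected and, if $E\ne\emptyset$, some $a\in E$ satisfies $a\not\ll t$.*

*Proof.* The case $E=\emptyset$ is clear, so assume $E\ne\emptyset$. We have $K(C)\subseteq E$. By Lemma 6, the graphs below are therefore induced subgraphs of $G(C)$.

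Let $E_0$ be the first component of $E$. Since $C$ is connected, an edge joins some $a\in E_0$ to some $s\notin E_0$. Necessarily $s\notin E$. So $s\notin K(C)$, and adjacency gives $a\not\ll s$.

Choose $t\le s$ minimal in $C\setminus E$. By compatibility, $a\not\ll t$. For $b\in E\setminus E_0$ we have $a\ll b$, and so $b\not\ll t$. Also, $t$ is below no element of $E$. Thus $t$ is adjacent to $a$ and to every element of $E\setminus E_0$, so $E\cup\{t\}$ is connected. ∎

**Proposition 13.** *Let $D$ be a down-set of a connected set $C$. If $D\ne C$, or if $C$ has no maximal element, then $W(C)\ge\omega^{\mu(D)}$.*

*Proof.* Induct on $o(D)$, simultaneously for all $C$. The case $D=\emptyset$ is clear. Otherwise it suffices to prove $W(C)\ge\omega^\tau$ for each term $\tau$ of the supremum (3) for $\mu(D)$.

*Case 1: $\tau=\mu(E)+1$, where $E=D_{\not\ge y}$.* Either hypothesis gives $|C\setminus E|\ge2$.

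If $C\setminus E$ contains an infinite free set, add a minimal element of $C\setminus E$ to $E$, and apply Lemmas 5(3) and 11.

Otherwise Lemma 12 gives a connected down-set $E_1=E\cup\{s\}$ of $C$, which is still proper. The induction hypothesis, applied to $E$ inside $E_1$, gives $W(E_1)\ge\omega^{\mu(E)}$. Applying Lemma 12 to $E_1$ gives a point $t$ to which Lemma 10 applies. Hence
$$W(C)\ge W(E_1\cup\{t\})\ge\omega^{\mu(E)+1}.$$

*Case 2: $\tau=\mu(E)+\widehat{o(B)}$, where $B$ is a block of $D$ and $E=D\setminus B$.*

Suppose $o(B)=\omega$, so that $\tau=\mu(E)+\omega$. Apply Lemma 11 to the union of $E$ with an $n$-element down-set of $B$. This gives $W(D)\ge\omega^{\mu(E)+n}$ for every $n$, as required.

Suppose $o(B)>\omega$. Let $B_0$ be an infinite down-set of $B$ with $o(B_0)$ least. Its proper down-sets are finite, so $o(B_0)=\omega$. Since $o(B)$ is a larger power of $\omega$, (F2) gives $o(B\setminus B_0)=o(B)$. By Lemma 5(2), Lemma 11 and (2),
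$$W(C)\ge W(E\cup B_0)\cdot W(B\setminus B_0)\ge\omega^{\mu(E)}\cdot\omega^{\widehat{o(B)}}.\qquad∎$$

## 7. Proof of Theorems A and B

We prove $W(Y)=\omega^{\nu(Y)}$ by induction on $o(Y)$, simultaneously for all triples $(Y,\le,\ll)$. At each stage we treat connected sets first.

**Connected sets.** Let $C$ be connected. If $C$ has no maximal element, Proposition 13 and (F1) give $W(C)=\omega^{\mu(C)}$, as required.

Otherwise put $L=C^\circ$, $n=|C\setminus L|\ge1$ and $\lambda=\mu(L)$. By Lemma 5(3), $\mu(C)=\lambda+n$. Apply Proposition 13 to the down-set obtained by removing one maximal element from $C$. Together with (F1), this gives
$$\omega^{\lambda+(n-1)}\le W(C)\le\omega^{\lambda+n}.\tag{5}$$
Since $L$ is a proper down-set, the induction hypothesis gives $W(L)=\omega^{\nu(L)}$.

Suppose $C$ is deficient. Either $L=\emptyset$ and $\lambda=0$, or Lemma 9 and (4) show that $\lambda$ is a limit and $W(L)<\omega^\lambda$. Since witnesses can be added, $M(C)$ reflects into $M(L)\times\mathbb N^n$. By Lemma 3, the lower bound in (5) is exact.

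Suppose $C$ is not deficient. Then $L\ne\emptyset$, and $W(L)=\omega^\lambda$ by Lemma 9. Add the $n$ points of $C\setminus L$ to $L$ one at a time, choosing each by Lemma 12. By Lemma 10, each step multiplies the width by at least $\omega$. So the upper bound in (5) is exact.

**General sets.** The empty set has $W=1$. Let $Y\neq\emptyset$ have components $C_i$. Each has $o(C_i)\le o(Y)$, so the connected case and Lemma 8(1) give $W(Y)\ge\omega^{\nu(Y)}$.

For $i\ge1$, consider $C_i'$ with the same relation $\ll$. Its generalized multiset ordering is $M^r(C_i')$. By Lemma 7, passing from $C_i$ to $C_i'$ preserves the core and the values of $o$ and $\mu$ on all subsets. It also preserves the graph of every subset. So $C_i'$ is connected, $o(C_i')\le o(Y)$, and $\nu(C_i')=\nu(C_i)$.

The connected case therefore gives $w(M^r(C_i'))=\omega^{\nu(C_i)}$. Lemma 8(2) now yields $W(Y)\le\omega^{\nu(Y)}$.

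This proves Theorem B. Theorem A is the case ${\ll}={<}$. ∎

## 8. The friendly order type

From now on ${\ll}={<}$, so $\mu=o$ and $\nu=o_\perp$. By Theorem A, $o_\perp$ is additive over all well-ordered sums. Also, $o(X^\circ)$ is obtained from $o(X)$ by deleting its finite part.

**Corollary 14.** *We have $o_\perp(X)=o(X)$, or equivalently $w(M^r(X))=o(M^r(X))$, if and only if every component of $X$ meets $X^\circ$ and $o(\operatorname{str}(X^\circ))=o(X^\circ)$.*

*Proof.* If $X=X^\circ$, this is Lemma 9, the empty case being trivial. Otherwise $X$ has a maximal element, and hence a last component $C$. Write $X=Z+C$. If $C$ is finite, then $C$ misses $X^\circ$ and $o_\perp(X)<o(X)$.

Let $C$ be infinite. Then $X^\circ=Z+C^\circ$ meets every component. Since $o_\perp(Z)\le o(Z)$, each of the equalities
$$o_\perp(X)=o(X),\qquad o_\perp(X^\circ)=o(X^\circ)$$
forces $C$ to be non-deficient. When $C$ is non-deficient, we have $o_\perp(X)=o_\perp(X^\circ)+n$ and $o(X)=o(X^\circ)+n$, where $n=|C\setminus C^\circ|$. So the two equalities are equivalent. Apply Lemma 9 to $X^\circ$. ∎

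Let $\operatorname{bot}(X),\operatorname{top}(X)\in\{0,1\}$ indicate whether $X$ has a least, respectively a greatest, element. Let $A^*$ be the set of finite words over $A$ under Higman's embedding.

**Corollary 15.** *Let $A,B$ be nonempty wpos.*

1. *Suppose $o(A)\ge o(B)$. If $B$ is finite, and either $A$ is finite or $o_\perp(A^\circ)<o(A^\circ)$, then $o_\perp(A\sqcup B)=(o(A)\oplus o(B))^-$. In all other cases $o_\perp(A\sqcup B)=o(A)\oplus o(B)$.*
2. *Suppose $|A|,|B|\ge2$, and let $P=A\times B$. Then $o_\perp(P^\circ)=o(P^\circ)$, and*
$$o_\perp(P)=\begin{cases}|P|-1-\operatorname{bot}(P)-\operatorname{top}(P)&\text{if $P$ is finite,}\\ (o(A)\otimes o(B))^-&\text{if $P$ is infinite and has a greatest element,}\\ o(A)\otimes o(B)&\text{otherwise.}\end{cases}$$
3. *Let $Z$ be $M^r(A)$, $M^\diamond(A)$ or $A^*$. Then $o_\perp(Z)=0$ if $Z$ is a chain, and $o_\perp(Z)=o(Z)$ otherwise.*

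*Proof.* For part 1, $A\sqcup B$ is connected and has core $A^\circ\sqcup B^\circ$. If both summands are infinite, the core has no isolated vertex. If $B$ is finite, the core is $A^\circ$. Apply Theorem A and Lemma 9.

For part 2, we first show that $P=D+U$ implies $|D|\le1$ or $|U|\le1$. Such a decomposition persists when $A$ and $B$ are replaced by linear extensions, so for this step assume they are ordinals. If $|D|\ge2$, then $D$ contains $(1,0)$ or $(0,1)$. Since $(a,0)\perp(0,b)$ for all $a,b>0$, the set $D$ then contains both axes. An element of $U$ lies above both axes, so it is the greatest element of $P$.

It follows that deleting the least and greatest elements of $P$, where they exist, leaves a single component $C$. This proves the finite case.

Next, $P^\circ=(A^\circ\times B)\cup(A\times B^\circ)$. Suppose $(a,b)$ is isolated in $G(P^\circ)$, with $a\in A^\circ$. Choose $a'>a$ in $A^\circ$. Comparison with $\{a'\}\times B$ shows that $b$ is least in $B$. Now choose $b'>b$. Comparison with $A^\circ\times\{b'\}$ shows that $a$ is least in $A^\circ$. By symmetry, $P^\circ$ has at most two isolated vertices.

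If $P$ is infinite, then $o(P^\circ)$ is a limit, so $o(\operatorname{str}(P^\circ))=o(P^\circ)$ by (F2). Lemma 9 gives $o_\perp(P^\circ)=o(P^\circ)$. The sets $C^\circ$ and $P^\circ$ differ at most by the least element of $P$, so $C$ is not deficient. Hence $o_\perp(P)=o(C)$. The formula follows from $o(A)\otimes o(B)=o(C)+\operatorname{top}(P)$.

For part 3, the chain case is clear. Otherwise choose $u\perp v$ in $Z$, and write the monoid operation as juxtaposition. Left and right multiplication are order embeddings. So $zu\perp zv$ for every $z$, and $z\mapsto zu$ embeds $Z$ in $\operatorname{str}(Z)$. Since $Z$ has no maximal element, Lemma 9 applies. ∎

**Corollary 16.** *The tuple*
$$\big(o(X),\ o_\perp(X),\ o_\perp(X^\circ),\ \operatorname{bot}(X),\ \operatorname{top}(X)\big)$$
*can be computed compositionally under $+$, $\sqcup$, $\times$, $M^r$, $M^\diamond$ and $(\cdot)^*$, for arbitrary wpos as arguments.*

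*Proof.* Empty arguments and singleton factors are trivial, as are the last two entries. The rules for $o$ are known; see (1), (F2), (F4), and [5] for words.

Additivity and Corollary 15 give $o_\perp$. Here $M^r(A)$ is a chain exactly when $o_\perp(A)=0$, while $M^\diamond(A)$ and $A^*$ are chains exactly when $o(A)\le1$.

The same rules give the third entry. Indeed, $(A+B)^\circ$ is $A+B^\circ$ if $B$ is infinite and $A^\circ$ otherwise, and $(A\sqcup B)^\circ=A^\circ\sqcup B^\circ$. Products are covered by Corollary 15(2). The three unary constructions, over a nonempty wpo, are their own cores. ∎

**Remark.** Corollary 15 also corrects two rules in the last proposition of the first arXiv version of [8].

- The rule $o_\perp(A\sqcup B)=1+((-1+o(A))\oplus(-1+o(B)))$ gives different values for the two bracketings of $\omega\sqcup\omega\sqcup1$. The correct value is $\omega\cdot2+1$.
- The bound $o_\perp(A\times B)\ge(-1+o(A))\otimes o(B)$ fails for the product of two 2-element chains, where $o_\perp=1$.
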